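\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath,mathtools}
\usepackage{theorem}
\usepackage{natbib}

\theorembodyfont{\rmfamily}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Global Evolutionary Stability of Stock Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study market selection among portfolio rules when assets are long-lived and prices are endogenous. The Kelly rule, which invests in proportion to expected discounted relative dividends, is known to be globally evolutionarily stable when dividends are i.i.d. Under Markov or stationary dividends, it is only known to be locally stable.

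We settle the global question. For any stationary ergodic dividend process, the Kelly rule is globally evolutionarily stable if and only if no asset is redundant at fundamental prices. Under further regularity conditions we compute the exact rate at which each rival vanishes, characterize the adaptive rivals that survive, and show that an investor can take over the market without knowing the law of dividends.
\end{abstract}

\section{Introduction}
A traditional defense of the view that asset prices reflect fundamentals appeals to selection. Investors who misjudge assets lose wealth to those who do not, and so they eventually stop mattering for prices.

For a stock market, this argument is incomplete. The return on a stock includes a capital gain, and the capital gain depends on who will be wealthy tomorrow. An investor who overweights a stock bids up its price as she grows richer, and the higher price makes her richer still. Moreover, the errors of different investors may cancel. Prices can then be right although almost all wealth is in the hands of investors who are wrong, and an investor who is right has no mispricing to exploit.

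The following example shows the difficulty.

\begin{example}\label{ex:intro}
There are two states and two stocks. In state $k$, stock $k$ pays the entire dividend of the economy. The state persists from one date to the next with probability $3/4$. At each date, every investor consumes half of her wealth and reinvests the rest.

The Kelly rule divides investment in proportion to expected discounted dividends. Here it places weight $2/3$ on the stock that has just paid. Investor 1 follows this rule. Investor 2 chases trends, and places weight $5/6$ on that stock. Investor 3 ignores them, and places weight $1/2$.

Relative prices are the wealth-weighted average of the three portfolios. So whenever 2 and 3 are equally wealthy, prices equal the Kelly weights. Investor 1 then holds the market portfolio, and her share of wealth does not grow in that period, however small it may be.

If prices were to stay at the Kelly weights, the shares of 2 and 3 would be multiplied by
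\[
\begin{array}{c|cc}
 & \text{state persists} & \text{state switches}\\ \hline
\text{investor 2} & 9/8 & 5/8\\
\text{investor 3} & 7/8 & 11/8
\end{array}
\]
in each period. Their growth rates would be
\[
\tfrac34\ln\tfrac98+\tfrac14\ln\tfrac58\approx-0.029
\qquad\text{and}\qquad
\tfrac34\ln\tfrac78+\tfrac14\ln\tfrac{11}{8}\approx-0.021 .
\]
This calculation describes the market when investor 1 already owns nearly everything. It does not say whether she ever gets there.
\end{example}

The question is whether the Kelly rule is \emph{globally} evolutionarily stable: whether it takes over the market from any initial distribution of wealth, and against any finite collection of rival rules. \citet{ehs08} proved that it is when dividends are i.i.d.\ and rivals hold constant proportions. To our knowledge the question has remained open for serially dependent dividends, even in a two-state Markov economy such as that of the example.

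Our main result, Proposition~\ref{prop:main}, answers it for every stationary ergodic dividend process. The Kelly rule is globally evolutionarily stable if and only if assets are non-redundant, where the payoff of an asset is its dividend plus its fundamental resale value. The result requires no moment conditions, and rivals may condition on the whole past. The more familiar requirement that \emph{dividends} be non-redundant turns out not to suffice.

We then go further in three directions. First, the local calculation gives the right growth rates globally. In the example, investors 2 and 3 vanish at exactly the rates displayed, whatever the initial wealth. Second, we allow rivals to use arbitrary adaptive strategies. Such a rival survives if and only if her squared deviations from the Kelly rule are summable. Third, we exhibit a single rule that eliminates stationary non-Kelly rivals under every ergodic law on a finite state space, with no knowledge of that law.

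The idea is to use the Kelly investor only to pin down prices. We do not try to show that she gains on the others. We show that, once prices are close to fundamentals, each investor's wealth evolves over long windows of time as it would at fundamental prices. There she can be examined alone, and it no longer matters whether someone else offsets her errors.

\subsection*{Related Literature}
Growth-optimal investment at exogenous prices goes back to \citet{kelly56} and \citet{breiman61}; \citet{algoetcover88} treat stationary ergodic returns. \citet{blumeeasley92} study selection among portfolio rules at endogenous prices. When assets live for one period, so that there are no capital gains, global selection results are due to \citet{ehs02} for i.i.d.\ states and to \citet{aehs05} for Markov states.

We use the model with long-lived assets of \citet{ehs06,ehs08}. Three kinds of results are available for it. \citet{ehs06} and \citet{aehps21} allow Markov or stationary dividends, and prove local stability: the Kelly rule eliminates rivals whose initial wealth is small enough. \citet{ehs08} prove global stability in the i.i.d.\ case. Finally, \citet{aehx11} allow general dividends and strategies. They show that the Kelly investor's share stays bounded away from zero, and that any rule that depends only on exogenous states and guarantees survival must be asymptotically equal to the Kelly rule.

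The last paper is the closest to ours in technique. Our Proposition~\ref{prop:prices} is essentially its survival argument, and we prove it only for completeness. That argument restricts the wealth-weighted \emph{average} of the rivals' portfolios. It therefore disposes of a single stationary rival, but not of several whose errors can cancel. The results in Sections~\ref{sec:global} and~\ref{sec:beyond} restrict each rival separately.

When nobody follows the Kelly rule, or learns it, different rules can coexist forever \citep{bdg18}. A separate literature studies selection among expected utility maximizers in dynamic general equilibrium \citep{sandroni00,blumeeasley06}. Our investors need not maximize anything, nor forecast prices correctly.

\section{Long-Lived Assets and Portfolio Rules}\label{sec:model}
Dates are $t=0,1,\ldots$, and information is a filtration $(\mathcal F_t)$ on a probability space. We write $\E_t$ for expectation conditional on $\mathcal F_t$. Statements about random variables hold almost surely. The Euclidean norm is $\|\cdot\|$, and the $\ell^1$ norm is $\|\cdot\|_1$.

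There are $K$ assets, each in unit supply. Let $\Delta$ be the unit simplex in $\mathbb R^K$. Assets pay nonnegative dividends with a positive total. The vector of \df{relative dividends} at date $t$ is an $\mathcal F_t$-measurable $R_t\in\Delta$.

Let $I=\{1,\ldots,n\}$ be the set of investors. At each date, every investor consumes a fraction $1-\rho$ of her wealth and invests the rest, where $\rho\in(0,1)$. A \df{strategy} for investor $i$ is an adapted process $\lambda^i_t\in\Delta$, which gives the fraction of her investment that goes to each asset. Strategies may thus respond to past prices and wealth, or to any signal contained in $\mathcal F_t$.

Let $r^i_t$ be $i$'s share of total wealth. The initial shares are positive constants. The market evolves according to
\begin{equation}\label{eq:market}
p_t=\sum_{i\in I}r^i_t\lambda^i_t,\qquad
x^i_{t,k}=\frac{r^i_t\lambda^i_{t,k}}{p_{t,k}},\qquad
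r^i_{t+1}=x^i_t\cdot\big(\rho p_{t+1}+(1-\rho)R_{t+1}\big).
\end{equation}
Here $p_t\in\Delta$ is the vector of market-clearing relative prices, and $x^i_{t,k}$ is the fraction of asset $k$ that $i$ holds. The last equation says that wealth consists of resale values and dividends. These make up fractions $\rho$ and $1-\rho$ of total wealth, because aggregate consumption equals the aggregate dividend.

Investor 1 will always use a strategy whose coordinates are strictly positive. This ensures that the dynamics are well defined.

\begin{lemma}\label{lem:exist}
If $\lambda^1_t\gg0$ for all $t$, then \eqref{eq:market} has a unique solution. It is adapted, and satisfies $p_t\gg0$ and $r^i_t>0$ for all $i$ and $t$.
\end{lemma}
\begin{proof}
Suppose that all shares are positive at $t$. Then $p_t\gg0$, and $\sum_i x^i_{t,k}=1$ for each $k$. Hence
\[
r\mapsto\Big(x^i_t\cdot\big(\rho\textstyle\sum_j r^j\lambda^j_{t+1}+(1-\rho)R_{t+1}\big)\Big)_{i\in I}
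\]
maps the unit simplex of $\mathbb R^I$ into itself, and is a contraction of modulus $\rho$ in $\|\cdot\|_1$. Its unique fixed point is $r_{t+1}$, which is $\mathcal F_{t+1}$-measurable as a limit of iterates. Since $x^1_t\gg0$, we have $r^1_{t+1}>0$, and so $p_{t+1}\gg0$. Then $r^i_{t+1}\ge\rho\, x^i_t\cdot p_{t+1}>0$ for all $i$.
\end{proof}

\bigskip

The \df{Kelly rule} is the strategy
\[
\lambda^*_t=(1-\rho)\sum_{l=1}^{\infty}\rho^{l-1}\,\E_tR_{t+l}.
\]
We assume throughout that $\lambda^*_t\gg0$, which says that no asset is ever known to be worthless. We also refer to $\lambda^*_t$ as the vector of \df{fundamental prices}. The \df{fundamental payoffs} of the assets are
\[
d^*_{t+1}=\rho\lambda^*_{t+1}+(1-\rho)R_{t+1}\in\Delta,
\qquad\text{and they satisfy}\qquad \E_t d^*_{t+1}=\lambda^*_t .
\]

Define the actual and the fundamental return on asset $k$, relative to the market, by
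\[
z_{t+1,k}=\frac{\rho p_{t+1,k}+(1-\rho)R_{t+1,k}}{p_{t,k}}
\qquad\text{and}\qquad
z^*_{t+1,k}=\frac{d^*_{t+1,k}}{\lambda^*_{t,k}} .
\]
The corresponding returns of investor $i$ are
\[
g^i_{t+1}=\lambda^i_t\cdot z_{t+1}=\frac{r^i_{t+1}}{r^i_t}
\qquad\text{and}\qquad
G^i_{t+1}=\lambda^i_t\cdot z^*_{t+1}.
\]
Both are strictly positive. The \df{fundamental return} $G^i_{t+1}$ involves only $i$'s own portfolio and the dividend process. It satisfies $\E_tG^i_{t+1}=1$, and it is identically one under the Kelly rule.

\section{Market Prices and Fundamental Prices}\label{sec:prices}
We measure \df{mispricing} by
\[
e_t=\max_k\left|\ln\frac{p_{t,k}}{\lambda^*_{t,k}}\right| .
\]
Mispricing bounds the gap between actual and fundamental returns, and the bound does not depend on the portfolio.

\begin{lemma}\label{lem:compare}
For all $k$, $i$ and $t$,
\[
|\ln z_{t+1,k}-\ln z^*_{t+1,k}|\le e_t+e_{t+1}
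\qquad\text{and}\qquad
|\ln g^i_{t+1}-\ln G^i_{t+1}|\le e_t+e_{t+1}.
\]
Consequently, for all $T\ge1$,
\begin{equation}\label{eq:window}
\left|\ln\frac{r^i_{t+T}}{r^i_t}-\sum_{\tau=t+1}^{t+T}\ln G^i_\tau\right|\le2\sum_{\tau=t}^{t+T}e_\tau .
\end{equation}
\end{lemma}
\begin{proof}
The ratio of the numerators of $z_{t+1,k}$ and $z^*_{t+1,k}$ lies between $1$ and $p_{t+1,k}/\lambda^*_{t+1,k}$. The ratio of their denominators is $p_{t,k}/\lambda^*_{t,k}$. This gives the first inequality. The second follows because $g^i_{t+1}$ and $G^i_{t+1}$ average the two vectors of returns with the same weights. Summing over dates gives \eqref{eq:window}.
\end{proof}

\bigskip

Next we bound mispricing. For investor 1, let
\[
H_t=\sum_k\lambda^1_{t,k}\ln\frac{\lambda^1_{t,k}}{p_{t,k}}
\qquad\text{and}\qquad
M_t=\ln r^1_t+\rho H_t .
\]
Pinsker's inequality gives $H_t\ge\frac12\|\lambda^1_t-p_t\|_1^2$. Since $x^1_{t,k}\le1$, we also have
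\begin{equation}\label{eq:M}
\ln r^1_t\ \le\ M_t\ \le\ M_t+(1-\rho)H_t\ =\ \sum_k\lambda^1_{t,k}\ln x^1_{t,k}\ \le\ 0 .
\end{equation}

The next inequality holds for any strictly positive strategy. It is a revealed preference statement. An investor who spends fixed budget shares acts like a Cobb--Douglas consumer, and she could always have kept her assets and consumed their dividends.

\begin{lemma}\label{lem:rp}
For all $t$,
\[
M_{t+1}\ \ge\ \sum_k\big(\rho\lambda^1_{t+1,k}+(1-\rho)R_{t+1,k}\big)\ln x^1_{t,k}.
\]
\end{lemma}
\begin{proof}
Drop the superscript $1$. We have $M_{t+1}=(1-\rho)\ln r_{t+1}+\rho\sum_k\lambda_{t+1,k}\ln x_{t+1,k}$. So the right-hand side minus the left-hand side equals
\[
\rho\sum_k\lambda_{t+1,k}\ln\frac{x_{t,k}}{x_{t+1,k}}+(1-\rho)\sum_kR_{t+1,k}\ln\frac{x_{t,k}}{r_{t+1}} .
\]
Use $\ln a\le a-1$ and $\lambda_{t+1,k}/x_{t+1,k}=p_{t+1,k}/r_{t+1}$. The expression is at most
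\[
\frac{x_t\cdot(\rho p_{t+1}+(1-\rho)R_{t+1})}{r_{t+1}}-1,
\]
which is zero by \eqref{eq:market}.
\end{proof}

\bigskip

The following is essentially due to \citet{aehx11}.

\begin{proposition}\label{prop:prices}
Suppose that investor 1 follows the Kelly rule. Whatever the strategies of the others, $r^1_t$ converges to a strictly positive limit, and $\sum_t\|p_t-\lambda^*_t\|^2<\infty$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:rp} gives $-M_{t+1}\le\sum_kd^*_{t+1,k}(-\ln x^1_{t,k})$. All terms are nonnegative, so we may take conditional expectations. Using $\E_td^*_{t+1}=\lambda^*_t$ and \eqref{eq:M}, we obtain
\[
\E_t(-M_{t+1})\le-M_t-(1-\rho)H_t .
\]
As $-M_0\le-\ln r^1_0$, the process $-M_t$ is a nonnegative supermartingale, and has a finite limit. Also $(1-\rho)\,\E\sum_tH_t\le-\ln r^1_0$. Hence $\sum_tH_t<\infty$, and Pinsker's inequality gives the second claim. Finally, $\ln r^1_t=M_t-\rho H_t$ has a finite limit.
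\end{proof}

\section{Global Evolutionary Stability}\label{sec:global}
In this section the economy is stationary. Let $(s_t)_{t\in\mathbb Z}$ be a stationary ergodic process of states, with values in an arbitrary measurable space. Write $s^t=(\ldots,s_{t-1},s_t)$, let $\mathcal F_t$ be generated by $s^t$, and suppose that $R_t=R(s^t)$.

A strategy is \df{stationary} if $\lambda_t=\lambda(s^t)$ for some measurable function $\lambda$. The Kelly rule is stationary. Two stationary strategies are \df{different} if they disagree with positive probability.

\begin{description}
\item \textbf{Global Evolutionary Stability}: Suppose that all investors use stationary strategies, and that at least one follows the Kelly rule. Then, for any number of investors and any positive initial shares, the total share of those who follow the Kelly rule converges to one almost surely.
\end{description}

The next condition concerns only the dividend process and $\rho$. It says that no nontrivial position in the assets has a fundamental payoff of zero.

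\begin{description}
\item \textbf{Non-Redundancy}: If $h$ is an $\mathcal F_0$-measurable random vector in $\mathbb R^K$ with $h\cdot d^*_1=0$ almost surely, then $h=0$ almost surely.
\end{description}

For an investor $i$ with a stationary strategy, define her \df{fundamental growth rate} as $\gamma_i=\E\ln G^i_1$. Since $\E G^i_1=1$, it is well defined and lies in $[-\infty,0]$.

\begin{lemma}\label{lem:gamma}
Under Non-Redundancy, $\gamma_i<0$ whenever $\lambda^i$ is stationary and different from the Kelly rule.
\end{lemma}
\begin{proof}
Suppose that $\gamma_i=0$. Then $G^i_1-1-\ln G^i_1$ is nonnegative and has mean zero, so $G^i_1=1$. Let $h_k=\lambda^i_{0,k}/\lambda^*_{0,k}-1$. Then $h\cdot d^*_1=G^i_1-1=0$. Non-Redundancy gives $h=0$, that is, $\lambda^i_0=\lambda^*_0$.
\end{proof}

\begin{proposition}\label{prop:main}
Global Evolutionary Stability holds if and only if Non-Redundancy holds.
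\end{proposition}
\begin{proof}
Assume Non-Redundancy. Adding up the equations in \eqref{eq:market} shows that investors who use the same strategy can be merged into one. So let investor 1 follow the Kelly rule, and let every other investor use a stationary strategy different from it. We establish two claims.

\medskip
Claim 1: $e_t\to0$ in probability.

Let $m_t=\min_k\lambda^*_{t,k}$, and fix $\delta>0$. By Proposition~\ref{prop:prices}, $p_t-\lambda^*_t\to0$. Hence
\begin{equation}\label{eq:trunc}
e_t\mathbf 1\{m_t\ge\delta\}\to0\quad\text{almost surely.}
\end{equation}
By stationarity, $\limsup_t\P(e_t>\varepsilon)\le\P(m_0<\delta)$ for each $\varepsilon>0$. Since $m_0>0$, letting $\delta\to0$ proves the claim.

\medskip
Claim 2: For each $i\ne1$, $r^i_t\to0$ in probability.

Fix $\varepsilon>0$ and a window length $T$. Let $W_{t,T}=\prod_{\tau=t+1}^{t+T}G^i_\tau$. By \eqref{eq:window} and $r^i_t\le1$,
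\[
r^i_{t+T}\le W_{t,T}\,\exp\Big(2\sum_{\tau=t}^{t+T}e_\tau\Big).
\]
The process $(G^i_\tau)$ is stationary, so $W_{t,T}$ has the same law as $W_{0,T}$. Therefore
\[
\P(r^i_{t+T}>\varepsilon)\le\P(W_{0,T}>\varepsilon/2)+\P\Big(2\sum_{\tau=t}^{t+T}e_\tau>\ln2\Big).
\]
With $T$ fixed, the last term vanishes as $t\to\infty$, by Claim 1. Thus
\[
\limsup_{t\to\infty}\P(r^i_t>\varepsilon)\le\P(W_{0,T}>\varepsilon/2)\qquad\text{for every }T.
\]
The positive part of $\ln G^i_1$ is integrable, so the ergodic theorem gives $T^{-1}\ln W_{0,T}\to\gamma_i$. This limit is negative by Lemma~\ref{lem:gamma}. Hence $W_{0,T}\to0$, and the claim follows on letting $T\to\infty$.

\medskip
There are finitely many investors, so Claim 2 implies that $r^1_t\to1$ in probability. By Proposition~\ref{prop:prices}, $r^1_t$ converges almost surely. Its limit must then be one.

\bigskip

Conversely, suppose that Non-Redundancy fails for $h=h(s^0)$. Dividing by $2(1+\|h\|)$, we may assume that $|h_k|\le1/2$ for all $k$. Let $h_t=h(s^t)$. By stationarity $h_t\cdot d^*_{t+1}=0$, and taking conditional expectations gives $h_t\cdot\lambda^*_t=0$. Therefore
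\[
\lambda^2_{t,k}=(1+h_{t,k})\lambda^*_{t,k}
\qquad\text{and}\qquad
\lambda^3_{t,k}=(1-h_{t,k})\lambda^*_{t,k}
\]
define strictly positive stationary strategies, both different from the Kelly rule. Let investor 1 follow the Kelly rule, and let each of the three investors start with share $1/3$.

Set $r^i_t=1/3$ for all $i$ and $t$. Then $p_t=\lambda^*_t$, and the three holdings of asset $k$ are $1/3$ and $(1\pm h_{t,k})/3$. Each investor's holdings pay $x^i_t\cdot d^*_{t+1}=1/3$. So constant shares solve \eqref{eq:market}, and by Lemma~\ref{lem:exist} they are the only solution. Global Evolutionary Stability fails.
\end{proof}

\bigskip

With i.i.d.\ states and $R_t=R(s_t)$, we have $d^*_1=\rho\,\E R_1+(1-\rho)R_1$. Non-Redundancy then amounts to linear independence of the relative dividends, and we recover the theorem of \citet{ehs08}. The same condition works for Markov chains with full support, as in Example~\ref{ex:intro}.

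\begin{corollary}\label{cor:markov}
Let $(s_t)$ be a Markov chain on a finite set, with a strictly positive transition matrix $P$, and let $R_t=R(s_t)$. Then Global Evolutionary Stability holds if and only if the $K$ functions $s\mapsto R(s)_k$ are linearly independent.
\end{corollary}
\begin{proof}
View $R$ as a matrix with one row per state and one column per asset. Then $d^*_t$ is row $s_t$ of the matrix
\[
D=(1-\rho)\sum_{l\ge0}\rho^lP^lR=(1-\rho)(\mathrm{Id}-\rho P)^{-1}R .
\]
Every state has positive probability conditional on $\mathcal F_0$. So Non-Redundancy says that $D$ has rank $K$, and $D$ has the same rank as $R$.
\end{proof}

\bigskip

Without full support, it matters that Non-Redundancy includes resale values.

\begin{example}
Let $K=2$ and $\rho=1/2$. There are three states, $a$, $b$ and $c$. From $a$ or $c$, the chain moves to $b$ or $c$ with equal probability. From $b$, it moves to $a$ or $b$ with equal probability. For the first asset we have:
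\[
\begin{array}{l|ccc}
 & a & b & c\\ \hline
\text{relative dividend} & 0.9 & 0.4 & 0.5\\
\text{fundamental price} & 0.5 & 0.6 & 0.5\\
\text{fundamental payoff} & 0.7 & 0.5 & 0.5
\end{array}
\]
To verify the table, note that the last row is the average of the first two, and that the second row is the conditional expectation of the last. Conditional on any state, the two assets' next dividends are linearly independent. Yet conditional on $a$ or $c$, both assets have a sure fundamental payoff of $0.5$. Non-Redundancy fails, and with it Global Evolutionary Stability.
\end{example}

\subsubsection*{Rates of Extinction}
Under a mild moment condition, the feedback from wealth to prices has no effect on anyone's long-run growth rate. The next result places no restriction on the strategies of the rivals.

\begin{proposition}\label{prop:rate}
Suppose that $\E\ln\lambda^*_{0,k}>-\infty$ for all $k$, and that investor 1 follows the Kelly rule. Then for every investor $i$,
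\begin{equation}\label{eq:rate}
\frac1T\Big(\ln r^i_T-\sum_{t=1}^T\ln G^i_t\Big)\to0 .
\end{equation}
In particular, $T^{-1}\ln r^i_T\to\gamma_i$ if $i$'s strategy is stationary.
\end{proposition}
\begin{proof}
By \eqref{eq:window}, it is enough to show that $T^{-1}\sum_{t\le T}e_t\to0$. Let $B=-\ln\inf_tr^1_t$, which is finite by Proposition~\ref{prop:prices}. Since $r^1_t\lambda^*_{t,k}\le p_{t,k}\le1$, we have $e_t\le B-\ln m_t$. The process $-\ln m_t$ is stationary and integrable. By \eqref{eq:trunc}, whose proof used only Proposition~\ref{prop:prices}, and by the ergodic theorem,
\[
\limsup_{T\to\infty}\frac1T\sum_{t\le T}e_t\ \le\ B\,\P(m_0<\delta)+\E\big[(-\ln m_0)\mathbf 1\{m_0<\delta\}\big]
\]
for every rational $\delta>0$. The right-hand side vanishes as $\delta\to0$. The last assertion follows from \eqref{eq:rate} and the ergodic theorem.
\end{proof}

\begin{remark}
Suppose in addition that Non-Redundancy holds, and that all rivals use stationary strategies different from the Kelly rule. Then $1-r^1_t$ vanishes at the exact exponential rate $\max_{i\ne1}\gamma_i<0$. Since $\|p_t-\lambda^*_t\|_1\le2(1-r^1_t)$, prices approach fundamentals at least as fast.
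\end{remark}

\section{Adaptive Investors}\label{sec:beyond}
We now return to the general setting of Section~\ref{sec:model}, in which neither dividends nor strategies need be stationary. A rival may then drift toward the Kelly rule, or trade on the mispricing that others create. We ask exactly when she survives. For this we use a uniform version of Non-Redundancy.

\begin{description}
\item \textbf{Uniform Non-Redundancy}: There are constants $\delta,\sigma>0$ such that, for all $t$, we have $\min_k\lambda^*_{t,k}\ge\delta$ and
\[
\E_t\big[(h\cdot z^*_{t+1})^2\big]\ge\sigma\|h\|^2
\]
for every bounded $\mathcal F_t$-measurable $h$ with $\sum_kh_k=0$.
\end{description}

If $R_t=R(s_t)$ for an irreducible finite Markov chain, this follows from Non-Redundancy. The conditional expectation is then one of finitely many positive definite quadratic forms in $h$.

Let
\[
A^i_T=\sum_{t<T}\|\lambda^i_t-\lambda^*_t\|^2
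\]
be investor $i$'s cumulative squared deviation from the Kelly rule.

\begin{proposition}\label{prop:adaptive}
Assume Uniform Non-Redundancy, and let investor 1 follow the Kelly rule. There are constants $0<c\le C$, depending only on $K$, $\rho$, $\delta$ and $\sigma$, such that for any strategies of the others, and for each $i$, almost surely:
\begin{enumerate}
\item If $A^i_\infty<\infty$, then $r^i_t$ converges to a strictly positive limit.
\item If $A^i_\infty=\infty$, then $-CA^i_T\le\ln r^i_T\le-cA^i_T$ for all large $T$. In particular, $r^i_t\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $i$. Write $h_t=\lambda^i_t-\lambda^*_t$, $A_T=A^i_T$ and $G_t=G^i_t$. Below, $C_1,C_2,\ldots$ are positive constants that depend only on $K$, $\rho$, $\delta$ and $\sigma$. Note that $z^*_{t+1,k}$ and $G_{t+1}$ lie in $[\rho\delta,1/\delta]$.

We measure $i$'s wealth relative to that of investor 1. Let $y_{t+1}=g^i_{t+1}/g^1_{t+1}$, and decompose
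\begin{align}
\ln\frac{r^i_T}{r^1_T}-\ln\frac{r^i_0}{r^1_0}
={}&\sum_{t<T}\E_t\ln G_{t+1}+\sum_{t<T}\big(\ln G_{t+1}-\E_t\ln G_{t+1}\big)\notag\\
&+\sum_{t<T}\big(\ln y_{t+1}-\ln G_{t+1}\big).\label{eq:decomp}
\end{align}
We treat the three sums in turn.

\medskip
Step 1: The first sum lies between $-C_1A_T$ and $-C_2A_T$.

Let $u=G_{t+1}-1=h_t\cdot z^*_{t+1}$. Then $\E_tu=0$ and
\[
\sigma\|h_t\|^2\le\E_tu^2\le K\delta^{-2}\|h_t\|^2 .
\]
For $1+u\in[\rho\delta,1/\delta]$, the quantity $u-\ln(1+u)$ lies between two positive multiples of $u^2$. Hence $-C_1\|h_t\|^2\le\E_t\ln G_{t+1}\le-C_2\|h_t\|^2$.

\medskip
Step 2: The second sum converges if $A_\infty<\infty$, and is $o(A_T)$ otherwise.

This sum is a square-integrable martingale $N_T$. Since $|\ln G_{t+1}|\le C_3\|h_t\|$, its predictable quadratic variation satisfies $\langle N\rangle_T\le C_3^2A_T$. Such a martingale converges on the event $\langle N\rangle_\infty<\infty$, and is $o(\langle N\rangle_T)$ on its complement \citep[Sections 12.13--12.14]{williams91}.

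\medskip
Step 3: There is a finite random variable $B$ such that, for all $T$,
\[
\sum_{t<T}|\ln y_{t+1}-\ln G_{t+1}|\le B\big(1+\sqrt{A_T}\big).
\]

Let $\eta_t=e_t+e_{t+1}$. By Proposition~\ref{prop:prices}, eventually all prices exceed $\delta/2$, and then $e_t\le(2/\delta)\|p_t-\lambda^*_t\|$. Hence $\sum_t\eta_t^2<\infty$.

Let $w=z_{t+1}/g^1_{t+1}$, so that $y_{t+1}=\lambda^i_t\cdot w$. We have $\lambda^*_t\cdot w=1=\lambda^*_t\cdot z^*_{t+1}$, and therefore
\[
y_{t+1}-G_{t+1}=h_t\cdot(w-z^*_{t+1}).
\]
Since $G^1_{t+1}=1$, Lemma~\ref{lem:compare} gives $|\ln w_k-\ln z^*_{t+1,k}|\le2\eta_t$. So whenever $\eta_t\le1$, we have $\|w-z^*_{t+1}\|\le C_4\eta_t$, and both $y_{t+1}$ and $G_{t+1}$ are at least $\rho\delta\exp(-2)$. At such dates,
\[
|\ln y_{t+1}-\ln G_{t+1}|\le C_5\|h_t\|\,\eta_t .
\]
Only finitely many dates have $\eta_t>1$. The Cauchy--Schwarz inequality now gives the bound.

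\medskip
If $A_\infty<\infty$, all three sums in \eqref{eq:decomp} converge. If $A_\infty=\infty$, the second and third are $o(A_T)$. Since $\ln r^1_T$ has a finite limit, both assertions follow, with $c=C_2/2$ and $C=2C_1$.
\end{proof}

\bigskip

So trading on the errors of others cannot rescue an investor who keeps deviating from the Kelly rule. Her gain in log wealth from mispricing is at most of order $\sqrt{A_T}$, while the risk she takes costs her an amount of order $A_T$.

\subsubsection*{An Unknown Dividend Process}
To follow the Kelly rule, one must know the law of dividends. We show that this knowledge is not needed to take over the market.

Let $(s_t)_{t\in\mathbb Z}$ be a stationary ergodic process on a finite set $S$, with $\mathcal F_t$ as in Section~\ref{sec:global}. Let $R_t=R(s_t)$, where $R(s)\gg0$ for each $s$. A \df{forecasting scheme} $Q$ assigns to each finite history $(s_1,\ldots,s_t)$ a distribution $Q(\cdot\mid s_1,\ldots,s_t)$ on $S$. Its error at date $t$ is
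\[
u_t=\big\|Q(\cdot\mid s_1,\ldots,s_t)-\P(s_{t+1}=\cdot\mid\mathcal F_t)\big\|_1 .
\]
We use the following theorem of \citet{ornstein78} and \citet{bailey76}; see also \citet{algoet92}. There is a single scheme $Q$ such that, for every stationary ergodic process on $S$, $T^{-1}\sum_{t<T}u_t\to0$ almost surely.

Fix such a scheme. Let $\E^Q_t$ denote expectation when, starting from the observed $(s_1,\ldots,s_t)$, future states are drawn successively from $Q$. The \df{universal Kelly rule} is
\[
\widehat\lambda_t=(1-\rho)\sum_{l=1}^\infty\rho^{l-1}\,\E^Q_tR(s_{t+l}).
\]
It is strictly positive, and does not depend on the true law. Say that a strategy is \df{diversified} if its coordinates are bounded below by a positive constant.

\begin{proposition}\label{prop:universal}
Let investor 1 follow the universal Kelly rule, and let the others use any diversified strategies. Then, for every stationary ergodic law, \eqref{eq:rate} holds for every investor.

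In particular, if Non-Redundancy holds and all the others use stationary strategies different from the Kelly rule, then $r^1_t\to1$, and each rival $i$ vanishes at the rate $\gamma_i<0$.
\end{proposition}
\begin{proof}
Let $a_t=\|\widehat\lambda_t-\lambda^*_t\|_1$. We first show that $T^{-1}\sum_{t<T}a_t\to0$.

Compare the true conditional law of $(s_{t+1},\ldots,s_{t+l})$ with the law generated by $Q$. For $0\le j\le l$, consider the law that draws the first $j$ states from the true process and the rest from $Q$. The laws indexed by $j$ and $j+1$ are at $\ell^1$ distance at most $\E_tu_{t+j}$. Therefore
\[
a_t\le(1-\rho)\sum_{l\ge1}\rho^{l-1}\sum_{j<l}\E_tu_{t+j}=\sum_{j\ge0}\rho^j\,\E_tu_{t+j}.
\]
For fixed $j$, the difference
\[
u_{t+j}-\E_tu_{t+j}=\sum_{q=1}^j\big(\E_{t+q}u_{t+j}-\E_{t+q-1}u_{t+j}\big)
\]
is a sum of $j$ bounded martingale difference sequences in $t$. Its time average vanishes by the strong law for martingales. Hence so does the time average of $\E_tu_{t+j}$. The terms with $j\ge J$ contribute at most $2\rho^J/(1-\rho)$ to the bound on $a_t$, so the time average of $a_t$ vanishes as well.

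Now we turn to prices. All strategies, including $\widehat\lambda$ and $\lambda^*$, are bounded below by some $\delta>0$, and hence so are prices. The vector $L_t$ with coordinates $\ln(\widehat\lambda_{t,k}/p_{t,k})$ is thus bounded. Since $\ln x^1_{t,k}=\ln r^1_t+L_{t,k}$ and $H_t=\widehat\lambda_t\cdot L_t$, Lemma~\ref{lem:rp} gives
\begin{align*}
M_{t+1}-M_t&\ge(1-\rho)H_t+\big(\rho\widehat\lambda_{t+1}+(1-\rho)R_{t+1}-\widehat\lambda_t\big)\cdot L_t\\
&\ge(1-\rho)H_t+(d^*_{t+1}-\lambda^*_t)\cdot L_t-(a_t+a_{t+1})\ln(1/\delta).
\end{align*}
The middle term in the last line is a bounded martingale difference. By \eqref{eq:M}, $M_T-M_0\le-\ln r^1_0$. Summing over $t<T$ and dividing by $T$, we conclude that the time average of $H_t$ vanishes.

By Pinsker's inequality,
\[
e_t\le\delta^{-1}\|p_t-\lambda^*_t\|_1\le\delta^{-1}\big(\sqrt{2H_t}+a_t\big).
\]
By the Cauchy--Schwarz inequality, the time average of $e_t$ vanishes too, and \eqref{eq:rate} follows from \eqref{eq:window}. The last assertion follows from Lemma~\ref{lem:gamma} and the ergodic theorem.
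\end{proof}

\section{Concluding Remarks}
We close with three comments on the scope of the results.

When Non-Redundancy fails, selection still operates on payoffs. The proof of Proposition~\ref{prop:main} shows that a stationary rival's share vanishes in probability unless her fundamental return is identically one. What the market may fail to eliminate are portfolios that differ from the Kelly portfolio but replicate it at fundamental prices. We have not characterized which collections of such portfolios survive from arbitrary initial wealth.

Proposition~\ref{prop:universal} concerns exponential rates. It does not say that a learner survives next to an investor who knows the true law. Under Uniform Non-Redundancy, Proposition~\ref{prop:adaptive} shows that she does so only if her squared estimation errors are summable.

Finally, we have assumed a common saving rate and no short sales. The second assumption is used in Lemma~\ref{lem:compare}, where an investor's return is an average of asset returns. With leverage, a small amount of mispricing may have a large effect on an investor's wealth. We do not know whether global stability extends to that case.

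\end{document}
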